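\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\nr}{nrank}
\DeclareMathOperator{\snr}{snrank}
\DeclareMathOperator{\Res}{Res}
\title{\textbf{Comon's Problem for the Nuclear Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The nuclear norm of a symmetric tensor is attained by a symmetric decomposition.
We show that, over the reals and in every order $d\geq 3$, a non-symmetric
decomposition can attain it with fewer terms.
\end{abstract}

\section{Introduction}

A recurring question about symmetric tensors is whether their optimal
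decompositions can be chosen symmetric. Every tensor $T\in(\RR^n)^{\otimes d}$ has expressions
\begin{equation}\label{eq:dec}
T\,=\,\sum_{j=1}^r\lambda_j\,x_{j1}\otimes x_{j2}\otimes\cdots\otimes x_{jd},
\end{equation}
with $\lambda_j>0$ and unit vectors $x_{ji}$. The minimum of
$\lambda_1+\cdots+\lambda_r$ is the {\em nuclear norm} $\|T\|_*$. An expression
that attains it is a {\em nuclear decomposition}, and the length of a shortest one
is the {\em nuclear rank} $\nr(T)$; see \cite{FL}.
Friedland and Lim \cite{FL} proved that every $T\in{\rm Sym}_d(\RR^n)$ has a nuclear
decomposition of the special form
\begin{equation}\label{eq:sdec}
T\,=\,\sum_{j=1}^r\pm\lambda_j\,z_j^{\otimes d}.
\end{equation}
Nie \cite{Nie} showed how to compute such decompositions. The length of a shortest one is
the {\em symmetric nuclear rank} $\snr(T)$. The same definitions make sense over $\CC$,
with the Hermitian norm.

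Comon's problem \cite{CGLM} asks whether rank and symmetric rank agree. The theorem
of Friedland and Lim answers its analogue for the nuclear norm. It leaves open the
analogue for the nuclear rank: is $\nr(T)=\snr(T)$ for all symmetric $T$? For matrices this
is the spectral theorem. Counterexamples to the original problem, which go back
to Shitov \cite{Shi}, do not decide the question, because a decomposition
of minimal length need not be nuclear. To our knowledge, the real case was open
for every $d\geq 3$.

\begin{example}\label{ex:opening}\rm
Let $T$ be the tensor of the binary cubic $x_1^3-3x_1x_2^2$. Then
\[
T\,=\,e_1{\otimes}e_1{\otimes}e_1-e_1{\otimes}e_2{\otimes}e_2
-e_2{\otimes}e_1{\otimes}e_2-e_2{\otimes}e_2{\otimes}e_1
\,=\,\tfrac43\bigl(z_1^{\otimes3}+z_2^{\otimes3}+z_3^{\otimes3}\bigr),
\]
where the vectors $z_k=(\cos\frac{2\pi k}{3},\sin\frac{2\pi k}{3})$ form a tight frame
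of $\RR^2$. Both expressions are nuclear decompositions, by Lemma \ref{lem:dual} with $P=T$.
So non-symmetric nuclear decompositions do occur. In this instance the symmetric one is
shorter. \hfill$\diamondsuit$
\end{example}

Our main result answers the question in all orders.

\begin{theorem}\label{thm:main}
For every $d\geq3$ there is a tensor $T\in{\rm Sym}_d(\RR^n)$ with
$\nr(T)<\snr(T)$. One can take $n=201$ if $d=3$, $\,n=6d$ if $d\geq4$, and $n=3$ if $d\geq17$.
\end{theorem}

Both the real field and the third variable are needed. Parts (b) and (c) of the
next result rest on a theorem of Carando and Rodr\'iguez \cite{CR}, which is the
earlier work closest to ours. Part (b) is an immediate consequence of their theorem.

\begin{theorem}\label{thm:positive}
Let $T$ be a symmetric tensor of order $d\geq3$.
\begin{itemize}
\item[(a)] Over $\RR$, if $n=2$, then $\nr(T)=\snr(T)$.
\item[(b)] Over $\CC$, we have $\nr(T)=\snr(T)$ for all $n$.
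\item[(c)] Over $\RR$, we have $\snr(T)\leq d\cdot\nr(T)$ for all $n$.
\end{itemize}
\end{theorem}

Section \ref{sec2} treats binary forms, proves Theorem \ref{thm:positive}, and turns
linear relations among $(d-1)$st powers into nuclear decompositions of order $d$.
In Section \ref{sec3} we obtain such relations from pairs of tight frames, and we settle
the case $d=3$. Section \ref{sec4} obtains them from elliptic curves, for $d\geq4$.
The lower bound used there is proved in Section \ref{sec5}.

\section{Norming forms}\label{sec2}

We identify a symmetric $d$-linear form $P$ with the polynomial $p(x)=P(x,\ldots,x)$,
and we write $\langle p,T\rangle$ for its value on a tensor $T$. Banach's theorem \cite{Ban} says
that the maximum of $|P|$ on $d$-tuples of unit vectors equals the maximum $\|p\|$
of $|p|$ on the unit sphere. We call $p$ a {\em norming form} of $T$ if $\|p\|=1$ and
$\langle p,T\rangle=\|T\|_*$. The following duality is standard; cf.~\cite{FL}.

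\begin{lemma}\label{lem:dual}
Every symmetric $T\neq0$ has a norming form. If $p$ is one, then (\ref{eq:dec}) is nuclear
if and only if $P(x_{j1},\ldots,x_{jd})=1$ for all $j$. Conversely, if $\|p\|=1$ and these
equations hold for some expression (\ref{eq:dec}), then $p$ is a norming form of $T$.
\end{lemma}

\begin{proof}
Take a supporting functional of the nuclear norm at $T$ and average it over the
permutations of the factors. This gives a norming form. The other claims follow from
$\langle p,T\rangle=\sum_j\lambda_jP(x_{j1},\ldots,x_{jd})$.
\end{proof}

For $n=2$, a single non-symmetric term determines the norming form. We describe unit
vectors $x_i\in\RR^2$ by their angles $\theta_i$.

\begin{lemma}\label{lem:cheb}
Let $p$ be a real binary form with $\|p\|=1$. Suppose that $P=1$ at some unit vectors
that are not all collinear. Then, after a rotation, $P=\cos(\theta_1+\cdots+\theta_d)$.
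\end{lemma}

\begin{proof}
Say $P(x_1,\ldots,x_d)=1$ and $x_1\neq\pm x_2$. The symmetric matrix
$P(\cdot,\cdot,x_3,\ldots,x_d)$ has norm one, so it exchanges $x_1$ and $x_2$.
Hence it is a reflection, and $P$ stays equal to $1$ when $x_1$ and $x_2$ are rotated
by opposite angles. After a general such move, $x_1$ is collinear with no other $x_i$.
We can then make small moves with all pairs $(x_1,x_i)$. By analyticity, $P=1$ on a whole
translate of the torus $\{\sum\theta_i=0\}$. Now, $P$ is a linear combination of the characters
$\exp(i\sum_k\pm\theta_k)$. Two of them are trivial on this torus, and the others restrict
to distinct non-trivial characters. So only the first two occur in $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
(a) We may assume that some nuclear decomposition has a non-symmetric term. By Lemma
\ref{lem:cheb}, the terms of all nuclear decompositions then satisfy $\sum\theta_i=0$ modulo
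$2\pi$. Put $g_j=e^{2i(\theta_1+\cdots+\theta_j)}$ for $0\leq j<d$. On our torus, each product
$g_j\bar g_l$ agrees with one of the multilinear functions $\exp(i\sum_k\pm\theta_k)$.
Hence the Gram matrix of the $g_j$, with respect to the weights of a nuclear decomposition,
depends only on $T$. Its rank is at most $\nr(T)$. A shortest symmetric nuclear decomposition
uses some of the $d$ lines with angles $k\pi/d$. It writes the Gram matrix as
$\bigl(\sum_k\lambda_ke^{2\pi ik(j-l)/d}\bigr)_{j,l}$, which has rank $\snr(T)$.

Carando and Rodr\'iguez \cite{CR} proved the following for $d\geq3$. If a non-zero symmetric
$d$-linear form attains its norm at $(x_1,\ldots,x_d)$, then these vectors span a line in
the complex case, and at most a plane in the real case. Together with Lemma \ref{lem:dual},
which also holds over $\CC$, this gives (b). For (c), symmetrize a shortest nuclear
decomposition term by term. A non-symmetric term becomes a binary tensor, normed by
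the restriction of $p$ to its plane. By Lemma \ref{lem:cheb}, it has symmetric nuclear rank at most $d$.
\end{proof}

We now fix one norming form for the rest of the paper. Write
$x=(a,w)\in\RR\times\RR^{n-1}$ and $u=(1,0)$. Consider the polynomials
\[
p={\rm Re}\,(a+i|w|)^d,\qquad U=\frac{{\rm Im}\,(a+i|w|)^d}{|w|},\qquad
V=\frac{{\rm Im}\,(a+i|w|)^{d-1}}{|w|},
\]
of degrees $d$, $d-1$ and $d-2$. The first is the {\em Chebyshev form} studied in \cite{AKU}.
Its value at a unit vector that makes the angle $\theta$ with $u$ is $\cos d\theta$.
We have $U(u)=d$ and $V(u)=d-1$, and $U$ and $V$ have no common real zero except $0$.
Differentiation gives
\begin{equation}\label{eq:grad}
y(x)\,:=\,\tfrac1d\nabla p(x)\,=\,U(x)\,u-V(x)\,x\qquad\hbox{and}\qquad|y(x)|=|x|^{d-1}.
\end{equation}

\begin{proposition}\label{prop:construct}
Let $x_1,\ldots,x_r\in\RR^n\backslash\{0\}$, $\,\lambda_1,\ldots,\lambda_r>0$ and $c\in\RR$ satisfy
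\begin{equation}\label{eq:relation}
\sum_{j=1}^r\lambda_jU(x_j)\,x_j^{\otimes(d-1)}\,=\,c\,u^{\otimes(d-1)}.
\end{equation}
Then the following tensor is symmetric and has nuclear rank at most $r$:
\begin{equation}\label{eq:T}
T\,=\,\sum_{j=1}^r\lambda_j\,x_j^{\otimes(d-1)}\otimes y(x_j)
\,=\,c\,u^{\otimes d}-\sum_{j=1}^r\lambda_jV(x_j)\,x_j^{\otimes d}.
\end{equation}
It is normed by $p$. Each vector in a symmetric nuclear decomposition of $T$ is $\pm u$ or a zero of $U$.
\end{proposition}

\begin{proof}
The two expressions agree by (\ref{eq:grad}) and (\ref{eq:relation}). For a unit vector $x$
we have $P(x,\ldots,x,y(x))=|y(x)|^2=1$. By Lemma \ref{lem:dual}, the form $p$ is norming,
and the first expression is nuclear once its vectors are normalized. Finally, $\cos d\theta=\pm1$
implies $\sin d\theta=0$.
\end{proof}

\section{Cubics}\label{sec3}

In this section $d=3$, $\,m=200$ and $n=m+1$. Here $U=3a^2-|w|^2$ and $V=2a$, and
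(\ref{eq:relation}) is an identity of symmetric matrices. We shall satisfy it by
subtracting an orthonormal basis of $\RR^m$ from a tight frame with $m+1$ vectors.

\begin{theorem}\label{thm:cubic}
There is a tensor $T\in{\rm Sym}_3(\RR^{m+1})$ with $\nr(T)\leq2m+1<\snr(T)$.
\end{theorem}

We write symmetric products of vectors multiplicatively. Let $\mathcal H$ be the set of tensors
$\sum_{i=1}^mf_i^2\ell_i$, where $f_1,\ldots,f_m$ is an orthonormal basis of $\RR^m$ and the
$\ell_i\in\RR^m$ are arbitrary. These are the cubics that have no squarefree monomial in some
orthonormal basis. The set $\mathcal H$ is closed, since the orthogonal group is compact.
Our first lemma is a first-order version of the fact that tight spherical $3$-designs are
cross-polytopes \cite{DGS}.

\begin{lemma}\label{lem:limit}
For a sequence $\epsilon\to0$, let $\mu_\epsilon$ be positive measures on the unit sphere in $\RR^m$,
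each with at most $2m$ atoms. Suppose that $\int z^2d\mu_\epsilon$ tends to a positive multiple
of ${\rm Id}_m$, and that $\epsilon^{-1}\int z^3d\mu_\epsilon$ tends to $W$. Then $W\in\mathcal H$.
\end{lemma}

\begin{proof}
The total masses are bounded, so we may assume that all atoms and weights converge. Let the
limit measure have the distinct atoms $z_1,\ldots,z_k$, with weights $\mu_l>0$. Then $k\leq2m$,
the $z_l$ span $\RR^m$, and $\sum\mu_lz_l^3=0$.

Suppose that $-z_1$ is not an atom. The cubic relation puts $z_1$ in the span of the other atoms, so these
span $\RR^m$. Choose $\xi$ orthogonal to $z_1$ and to no other atom. Then
$\sum_{l\geq2}\mu_l\langle\xi,z_l\rangle z_l^2=0$. This exhibits an $m$-dimensional isotropic
subspace for a non-degenerate quadratic form on $\RR^{k-1}$, which is impossible.
Thus the atoms come in antipodal pairs. Since they span, there are exactly $m$ pairs $\pm f_i$.
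The cubic relation forces equal weights within each pair, and the second moments
force the $f_i$ to be orthonormal.

Absorbing the weights into the vectors, we can now write
\[
\int z^3d\mu_\epsilon\,=\,\sum_{i=1}^m(s_i^3-t_i^3)\,=\,\sum_{i=1}^m(s_i^2+s_it_i+t_i^2)(s_i-t_i),
\]
where $s_i$ and $t_i$ tend to the same non-zero multiple of $f_i$. The linear map
$(\ell_i)\mapsto\sum f_i^2\ell_i$ is injective. Therefore the vectors $(s_i-t_i)/\epsilon$ stay bounded,
and passing to the limit gives $W\in\mathcal H$.
\end{proof}

A cubic is {\em odeco} if it is a sum of cubes of pairwise orthogonal vectors \cite{Rob}.

\begin{lemma}\label{lem:odeco}
Some sum of two odeco cubics on $\RR^{200}$ lies outside $\mathcal H$.
\end{lemma}

\begin{proof}
Consider bases $v_1,\ldots,v_{200}$ in which the first $100$ vectors are pairwise orthogonal, and so are
the last $100$. Their Gram matrices form a set of dimension $100^2+200=51m$. Suppose that
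$\sum v_i^3$ always lies in $\mathcal H$. Setting $F_{ij}=\langle v_i,f_j\rangle$, we see that each
of these Gram matrices equals $FF^T$ for some $F$ in
\[
\mathcal F\,=\,\Bigl\{F\in{\rm GL}_m(\CC)\,:\,\sum_{i=1}^mF_{ij}F_{ik}F_{il}=0\ \hbox{ for all distinct }j,k,l\Bigr\}.
\]
Hence there is a set $G$ of $51m$ entries that are algebraically independent on some
irreducible component of $\mathcal F$. We work in the function field of that component.
Let $d_i$ be the number of entries of $G$ in row $i$.

Write $F_j$ for the columns of $F$ and $g_j$ for the dual basis, and multiply columns entrywise.
The equations of $\mathcal F$ say that $F_jF_l\in{\rm span}(g_j,g_l)$ for $j\neq l$. Fix $j\neq k$.
For each further column $l$, eliminating $g_l$ gives an identity
\[
(\alpha F_j+\beta F_k)\,F_l\,=\,\gamma g_j+\delta g_k,\qquad\hbox{with $\alpha=1$ or $\beta=1$}.
\]
Let $I$ be the set of rows $i$ with $F_{ij},F_{ik}\in G$. Let $K$ be the field generated by the
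entries of $F_j,F_k,g_j,g_k$ in these rows. The ratios $F_{ij}/F_{ik}$ for $i\in I$ are distinct, so
$\alpha F_{ij}+\beta F_{ik}$ vanishes for at most one $i\in I$. If it never vanishes, then the
entries $F_{il}$ with $i\in I$ are determined over $K$ by $(\alpha:\beta),\gamma,\delta$.
If it vanishes at $i_0$, then $(\alpha:\beta)$ is defined over $K$, and they are determined by
$\gamma,\delta,F_{i_0l}$. In both cases they have transcendence degree at most $3$ over $K$. Therefore
$\sum_{i\in I}d_i\leq4|I|+3(m-2)$. Summing over all ordered pairs $(j,k)$, we find
\[
\frac1m\sum_{i=1}^md_i(d_i-1)(d_i-4)\,\leq\,3(m-1)(m-2)\,=\,118206.
\]
The cubic $x(x-1)(x-4)$ exceeds its tangent line at $x=51$ by $(x-51)^2(x+97)$. Since the $d_i$ have
mean $51$, the left side is at least $51\cdot50\cdot47=119850$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $b=(b_0,\ldots,b_m)$ have non-zero entries. Project the standard basis of $\RR^{m+1}$ onto
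$b^\perp$, and identify $b^\perp$ isometrically with $\RR^m$. This yields a tight frame
$w_0,\ldots,w_m$ with $\sum w_j^2={\rm Id}_m$ and $\sum b_jw_j=0$. As $b_0\to\infty$, the vector
$w_0$ tends to $0$ and the others become orthonormal. Hence every odeco cubic is a limit of
cubics $\sum w_j^3/(3b_j)$. By Lemma \ref{lem:odeco}, we can fix such a frame and a vector
$\alpha\in\RR^m$ with
\[
W\,=\,\sum_{i=1}^m\alpha_ie_i^3+\sum_{j=0}^m\frac{w_j^3}{3b_j}\,\notin\,\mathcal H.
\]
For small $\epsilon>0$, consider the $2m+1$ vectors
\[
x_j^+=\bigl(b_j/\epsilon+\epsilon\langle\alpha,w_j\rangle,\ w_j\bigr)\qquad\hbox{and}\qquad
x_i^-=(\epsilon\alpha_i,\ e_i).
\]
They satisfy $U(x_j^+)>0>U(x_i^-)$, and $\sum(x_j^+)^2-\sum(x_i^-)^2$ is a multiple of $u^2$.
So (\ref{eq:relation}) holds with the weights $1/|U(x)|$. Proposition \ref{prop:construct} gives a
symmetric tensor $T$ with $\nr(T)\leq2m+1$. Let $T_2$ and $T_3$ be the restrictions of
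$T(u,\cdot,\cdot)$ and $T$ to $\RR^m$. From (\ref{eq:T}) we read off that, as $\epsilon\to0$,
\[
T(u,u,u)\to+\infty,\qquad T_2\to-\tfrac23\,{\rm Id}_m,\qquad T_3/\epsilon\to-2W.
\]

The unit vectors with $p=1$ are $u$ and $(-\frac12,\frac{\sqrt3}{2}z)$, where $|z|=1$.
As $d$ is odd, any symmetric nuclear decomposition is a positive combination of their cubes.
It must use $u$, because $T(u,u,u)>0$. The other terms define a measure $\mu_\epsilon$ on the unit
sphere in $\RR^m$ with
\[
T_2=-\tfrac38\int z^2d\mu_\epsilon\qquad\hbox{and}\qquad T_3=\tfrac{3\sqrt3}{8}\int z^3d\mu_\epsilon.
\]
By Lemma \ref{lem:limit}, every such measure has more than $2m$ atoms once $\epsilon$ is small enough.
\end{proof}

\section{Quartics and higher orders}\label{sec4}

From now on, either $d\geq4$ and $n=6d$, or $d\geq17$ and $n=3$. We set $N=(d-1)n$.
The next result completes the proof of Theorem \ref{thm:main}.

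\begin{theorem}\label{thm:higher}
There is a tensor $T\in{\rm Sym}_d(\RR^n)$ with $\nr(T)\leq N-1<\snr(T)$.
\end{theorem}

We first place an elliptic curve in good position. Embed a real elliptic curve $E$ in $\PP^{n-1}$ by
the line bundle $L$ of a sum of $n$ distinct real points. Let $a$ be the linear form that cuts out these
points, and let $o$ be one of them. Take $o$ as the origin of the group law. Choose a real point
$u\in E$ such that $u\neq-u$ and neither of these two points is a zero of $a$. Choose coordinates
$(a,w)$ with $u=(1,0)$, and then multiply the coordinates $w$ by a small constant. We have
\[
U\,=\,d\,\prod_{k=1}^{d-1}\bigl(a-\cot(k\pi/d)\,|w|\bigr).
\]
So $U$ has $d-1$ distinct real zeros on $E$ near each zero of $a$. By degree, these points
$v_1,\ldots,v_N$ are all the zeros of $U$ on $E$, and they are simple. Label them so that
$v_1$ and $v_2$ are near $o$. The point $x^*=v_1+v_2-u$ then differs from $u$ and from all $v_i$.
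We represent real points of $E$ by unit vectors.

Let $\omega\neq0$ be a real holomorphic differential on $E$. Let $\mathcal L$ be the space of real rational
functions that vanish at $u$, have at most simple poles at the $v_i$, and have no other poles.
It has dimension $N-1$.

\begin{lemma}\label{lem:eta}
There is a non-empty open set of functions $\eta\in\mathcal L$ that have $N$ simple real zeros
$x_0=u,x_1,\ldots,x_{N-1}$, with $\kappa_j:=\Res_{x_j}(\omega/\eta)>0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
The conditions are open, so one example suffices. Let $\eta_0\in\mathcal L$ have zeros $u,x^*$ and
poles $v_1,v_2$. Choose its sign so that $\Res_{x^*}(\omega/\eta_0)>0$. Residues can be prescribed
freely, provided they sum to zero. So there is $\eta_1\in\mathcal L$ with $\Res_{v_i}(\eta_1\omega)=-1$
for all $i\geq3$. Take $\eta=\eta_0+\tau\eta_1$ with small $\tau>0$. It has a simple zero at $u$, and a real
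zero with positive residue near $x^*$. For $i\geq3$, let $t$ be the local coordinate at $v_i$ with
$dt=\omega$. Then $\eta=\eta_0(v_i)-\tau/t+O(|t|+\tau)$ has a real zero at $t\sim\tau/\eta_0(v_i)$.
Its derivative there is asymptotic to $\eta_0(v_i)^2/\tau>0$. We have found all $N$ zeros.
\end{proof}

\begin{proposition}\label{prop:family}
There is a semialgebraic set of dimension $N-1$ consisting of symmetric tensors $T$ with $\nr(T)\leq N-1$.
Each of them is normed by $p$, and is a linear combination of
$u^{\otimes d},v_1^{\otimes d},\ldots,v_N^{\otimes d}$ with $N+1$ non-zero coefficients.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Lemma \ref{lem:eta}. Having $N$ zeros, it has a pole at every $v_i$. For a form $g$ of
degree $d-1$, the differential $g\,\omega/(U\eta)$ has poles only at the $x_j$. The Residue Theorem gives
$\sum_{j\geq0}\kappa_jg(x_j)/U(x_j)=0$. This is (\ref{eq:relation}), with $r=N-1$,
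$\,\lambda_j=\kappa_j/U(x_j)^2$ and $c=-\kappa_0/d$. Let $T$ be the tensor (\ref{eq:T}).

For a form $f$ of degree $d$, the differential $fV\omega/(U^2\eta)$ has at most simple poles, at the $x_j$
and the $v_i$. Applying the Residue Theorem again, we obtain
\[
T\,=\,-\frac{\kappa_0}{d^2}\,u^{\otimes d}+\sum_{i=1}^N\frac{\gamma_i}{\Res_{v_i}(\eta\,\omega)}\,v_i^{\otimes d}.
\]
The constants $\gamma_i$ do not depend on $\eta$, and they are non-zero because $V(v_i)\neq0$. Also
$-\kappa_0=\sum_{j\geq1}\kappa_j>0$. The $N+1$ powers are linearly independent, since $N+1<dn=\deg L^d$.
Thus $T$ determines the residues of $\eta\,\omega$, and hence it determines $\eta$.
\end{proof}

It remains to control decompositions that leave the curve. Let $\Lambda=H^0(L^d)^*$ be the complex
span of the $d$th powers of the points of $E$. The {\em span} of an effective divisor $D$ is the annihilator of
$H^0(L^d(-D))$ in $\Lambda$. For $S\in\Lambda$, let $\rho(S)$ be the least degree of a divisor whose span
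contains $S$. A {\em block} is a non-empty sum $S=\sum_{z\in Z}\mu_zz^{\otimes d}$, with $\mu_z\neq0$
and distinct points $z\in\PP^{n-1}\backslash E$, such that $S$ lies in $\Lambda$ but no proper non-empty
subsum does.

\begin{proposition}\label{prop:block}
Every block with $|Z|<N$ satisfies $2\rho(S)\leq|Z|$.
\end{proposition}

The proof occupies Section \ref{sec5}.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Suppose that a tensor $T$ from Proposition \ref{prop:family} has a symmetric nuclear decomposition with at
most $N-1$ terms, on distinct lines. Its points on $E$ are among $u,v_1,\ldots,v_N$, and its other points are
zeros of $U$. There must be such other points, since all $N+1$ coefficients of $T$ are non-zero. Their
terms sum to an element of $\Lambda$, so they can be partitioned into blocks. Each block has at least two terms,
since $E$ is cut out by forms of degree $d$.

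For $1\leq k<dn$, the cone $\{S\in\Lambda:\rho(S)\leq k\}$ is the image of a rank $k$ vector bundle on
${\rm Sym}^kE$. So it is irreducible, of dimension at most $2k$. It is not contained in the hyperplane
$\langle aU,S\rangle=0$, whereas the sums of our blocks are. By Proposition \ref{prop:block}, those
with $k'$ terms therefore lie in a fixed variety of dimension at most $k'-1$. Each term on $E$
contributes one parameter. Hence $T$ lies in one of finitely many varieties of dimension at most $N-2$.
These cannot cover the set in Proposition \ref{prop:family}.
\end{proof}

\begin{corollary}
For each $d\geq3$, the difference $\snr(T)-\nr(T)$ can grow linearly in $n$.
\end{corollary}

\begin{proof}
Take the orthogonal direct sum of $k$ copies of a tensor from Theorem \ref{thm:main}. The sum of the
$k$ Chebyshev forms is bounded in absolute value by $\sum_i|x^{(i)}|^d$, where the $x^{(i)}$ are the components
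of $x$. So it is a norming form, and it takes the values $\pm1$ on the sphere only inside the summands.
Thus $\snr$ is additive here, while $\nr$ is subadditive.
\end{proof}

\section{Points off an elliptic curve}\label{sec5}

In this section we work over $\CC$. For $S\in\Lambda$, let $c_j=c_{d-j}$ be the rank of the
catalecticant map $H^0(L^j)\to H^0(L^{d-j})^*$ defined by $S$. We abbreviate $\rho=\rho(S)$.

\begin{lemma}\label{lem:cat}
If $1\leq j\leq d/2$, then $c_j\geq\min(\rho,jn-2)$.
\end{lemma}

\begin{proof}
A non-zero section lies in the kernel if and only if the span of its divisor contains $S$. By
Riemann--Roch, if the least common multiple of two divisors has degree below $dn$, then their spans
intersect in the span of their greatest common divisor. Suppose $c_j<jn-2$. The kernel has dimension at least
three, so it contains two independent sections with a common zero. Hence $\rho<jn$. Let $D$ realize $\rho$.
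By minimality, every section in the kernel vanishes on $D$. So the kernel has dimension at most $jn-\rho$.
\end{proof}

Now let $S=\sum_{z\in Z}\mu_zz^{\otimes d}$ be a block. Let $A_j\subset\CC^Z$ be the space of values of the
forms of degree $j$, and let $J_j\subset A_j$ come from the forms that vanish on $E$. The catalecticant
factors through $A_j/J_j$, so
\begin{equation}\label{eq:AJ}
\dim A_j\,\geq\,c_j+\dim J_j.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:block} for $n=3$]
The cubic that defines $E$ has no zero in $Z$, so $\dim J_j=\dim A_{j-3}$. Put
$j=\lfloor(d-3)/2\rfloor\geq7$ and $j'=d-3-j\in\{j,j+1\}$. Three applications of (\ref{eq:AJ}) give
\[
|Z|\,\geq\,c_{j+3}+c_j+c_{j-3}\,\geq\,\min(\rho,3j'-2)+\min(\rho,3j-2)+\min(\rho,10).
\]
If $\rho>3j'-2$, then the right side is $3d-3=N$, which is excluded. Otherwise the first summand is $\rho$,
and the other two add up to at least $\rho$.
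\end{proof}

For $n=6d$ we use two known results. The first is due to Eisenbud, Koh and Stillman \cite{EKS}. Write
$L=L_1\otimes L_2$ with $\deg L_1=3$ and $\deg L_2\geq4$. Multiplication of sections gives a $3\times(n-3)$ matrix
of linear forms, and its $2\times2$ minors generate the ideal of $E$. The second is the linear form of Kneser's
theorem \cite{BL,MZ}. If $B,B'\subset\CC^Z$ are subspaces that contain nowhere vanishing vectors, then the
span $BB'$ of their entrywise products satisfies
\[
\dim BB'\,\geq\,\dim B+\dim B'-\dim{\rm St}(BB'),\qquad\hbox{where}\quad{\rm St}(J)=\{f\in\CC^Z:fJ\subset J\}.
\]

Put $h=\dim A_1$ and $t=\dim J_2\geq1$. We have $J_{j+1}=J_jA_1$ for $j\geq2$. The algebra ${\rm St}(J_d)$ is spanned by
indicator functions of subsets of $Z$. Since $\mu$ annihilates $J_d$, each such subset gives a subsum in $\Lambda$.
So ${\rm St}(J_d)=\CC$, and hence ${\rm St}(J_j)=\CC$ for $2\leq j\leq d$. Kneser's theorem yields
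\begin{equation}\label{eq:kneser}
\dim J_j\,\geq\,t+(j-2)(h-1)\qquad\hbox{for}\ \ 2\leq j\leq d.
\end{equation}

\begin{lemma}\label{lem:quadrics}
We have $t\geq h-4$.
\end{lemma}

\begin{proof}
Let $q_z$ denote evaluation at $z$ on the quadrics through $E$. For $Y\subset Z$, let $Q_Y$ be the span
of the $q_z$ with $z\in Y$. Then $\dim Q_Z=t$. If $Y$ is proper and non-empty, then
$Q_Y\cap Q_{Z\backslash Y}\neq0$, because ${\rm St}(J_2)=\CC$. We start with a single point and enlarge $Y$
step by step until $Y=Z$. Each step adds a smallest set of new points $z_1,\ldots,z_k$ for which some
combination $\sum\beta_iq_{z_i}$ is a non-zero element of $Q_Y$. By minimality, this raises $\dim Q_Y$ by $k-1$.

Let $R(z),R'(z)\in\CC^{n-3}$ be two general combinations of the rows of the matrix above. The coordinates of
$R\wedge R'$ are quadrics through $E$. As the two combinations vary, they span all such quadrics. So we may assume that,
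at each of the finitely many steps,
\[
\Omega\,=\,\sum_{i=1}^k\beta_i\,R(z_i)\wedge R'(z_i)
\]
is a non-zero element of $\bigwedge^2M_Y$. Here $M_Y$ is the span of all $R(z),R'(z)$ with $z\in Y$. Let $\phi$ send a
covector $\xi$ to $(\beta_i\,\xi(R(z_i)),\,\xi(R'(z_i)))_{i\leq k}\in\CC^{2k}$. It pulls the standard symplectic form back to
$\Omega$. Hence $\phi(M_Y^\perp)$ is orthogonal to the image of $\phi$, and that image is not isotropic. So
$\phi(M_Y^\perp)$ is isotropic but not Lagrangian. Its dimension, which is the increase of $\dim M_Y$ at this
step, is at most $k-1$.

At the start, $\dim Q_Y=1$ and $\dim M_Y\leq2$. We conclude that $\dim M_Z\leq t+1$. The $n-3$ entries of $R$ are independent
linear forms, so $\dim M_Z\geq h-3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block} for $n=6d$]
Since $\mu$ annihilates $J_d$ and $d\geq4$, inequality (\ref{eq:kneser}) gives $|Z|\geq\dim J_d+1\geq2h$.
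This settles the case $\rho\leq h$.

Suppose $\rho>h$. From $h\geq c_1$ and Lemma \ref{lem:cat} we get $h\geq n-2$. Then $t\geq n-6$, by Lemma
\ref{lem:quadrics}. The spaces $J_{d-2}$ and $A_2$ are orthogonal for the non-degenerate form
$\sum_z\mu_zf(z)g(z)$. Using (\ref{eq:AJ}), (\ref{eq:kneser}) and Lemma \ref{lem:cat}, we find
\[
|Z|\,\geq\,\dim J_{d-2}+\dim A_2\,\geq\,2t+(d-4)(h-1)+c_2\,\geq\,X+\min(\rho,2n-2),
\]
where $X=(d-2)n-3d$. For $n=6d$ and $d\geq4$, both $X+2n-2$ and $2X$ are at least $N$, and $N>|Z|$.
The first of these bounds shows that the minimum equals $\rho$. The second gives $\rho\leq|Z|-X<|Z|/2$.
\end{proof}

Our proofs are by dimension counts, and they do not exhibit a specific tensor. We have not determined the
smallest possible $n$ for $d\leq16$, nor the best constant in Theorem \ref{thm:positive}(c).

\begin{thebibliography}{10}
\setlength{\itemsep}{-1mm}

\bibitem{AKU} A.~Agrachev, K.~Kozhasov and A.~Uschmajew:
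{\em Chebyshev polynomials and best rank-one approximation ratio},
SIAM J. Matrix Anal. Appl. {\bf 41} (2020) 308--331.

\bibitem{Ban} S.~Banach: {\em \"Uber homogene Polynome in $(L^2)$},
Studia Math. {\bf 7} (1938) 36--44.

\bibitem{BL} V.~Beck and C.~Lecouvey:
{\em Additive combinatorics methods in associative algebras},
Confluentes Math. {\bf 9} (2017) 3--27.

\bibitem{CR} D.~Carando and J.T.~Rodr\'iguez:
{\em Symmetric multilinear forms on Hilbert spaces: Where do they attain their norm?},
Linear Algebra Appl. {\bf 563} (2019) 178--192.

\bibitem{CGLM} P.~Comon, G.~Golub, L.-H.~Lim and B.~Mourrain:
{\em Symmetric tensors and symmetric tensor rank},
SIAM J. Matrix Anal. Appl. {\bf 30} (2008) 1254--1279.

\bibitem{DGS} P.~Delsarte, J.-M.~Goethals and J.J.~Seidel:
{\em Spherical codes and designs}, Geom. Dedicata {\bf 6} (1977) 363--388.

\bibitem{EKS} D.~Eisenbud, J.~Koh and M.~Stillman:
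{\em Determinantal equations for curves of high degree},
Amer. J. Math. {\bf 110} (1988) 513--539.

\bibitem{FL} S.~Friedland and L.-H.~Lim:
{\em Nuclear norm of higher-order tensors}, Math. Comp. {\bf 87} (2018) 1255--1281.

\bibitem{MZ} D.~Mirandola and G.~Z\'emor:
{\em Critical pairs for the product Singleton bound},
IEEE Trans. Inform. Theory {\bf 61} (2015) 4928--4937.

\bibitem{Nie} J.~Nie: {\em Symmetric tensor nuclear norms},
SIAM J. Appl. Algebra Geom. {\bf 1} (2017) 599--625.

\bibitem{Rob} E.~Robeva: {\em Orthogonal decomposition of symmetric tensors},
SIAM J. Matrix Anal. Appl. {\bf 37} (2016) 86--102.

\bibitem{Shi} Y.~Shitov: {\em A counterexample to Comon's conjecture},
SIAM J. Appl. Algebra Geom. {\bf 2} (2018) 428--443.

\end{thebibliography}
\end{document}
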